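\documentclass[reqno,centertags]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}\newcommand{\rb}{\rangle}
\newcommand{\ls}{\lesssim}\newcommand{\gs}{\gtrsim}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cW}{\mathcal{W}}
\newcommand{\bD}{\mathbf{D}}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{remark}{Remark}

\begin{document}

\title[Large data scattering for generalized KP-II]{Large data scattering for generalized KP-II equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $(u_t+u_{xxx}+(|u|^{p-1}u)_x)_x+\Delta_yu=0$ is studied on $\R\times\R^d$, $d=1,2$, without smallness and without integrability. For $p\geq2$, every solution which stays bounded in the energy space and in $L^\infty$ decays in time average. In particular there are no breathers in this class. For $p>1+\frac4{d+1}$ such a solution scatters, provided for $d=2$ that one more $x$-derivative stays bounded. This includes the three-dimensional modified KP-II equation. If the nonlinearity is smoothed in $x$, the bounds can be proved although the energy is indefinite: for $d=1$ and odd $p\geq5$ we obtain global well-posedness and asymptotic completeness for all data in the energy space.
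\end{abstract}

\maketitle

\section{Introduction and main result}\label{sect:intro}
\noindent
The generalized Kadomtsev-Petviashvili-II equation
\begin{equation}\label{eq:gkp}
\begin{split}
\partial_x\big(\partial_tu+\partial_x^3u+\partial_xf(u)\big)+\Delta_yu&=0,\\
u(0,x,y)&=u_0(x,y),\qquad (x,y)\in\R\times\R^d,
\end{split}
\end{equation}
models long waves which travel along the $x$-axis and vary slowly across it. For $d=1$ and $f(u)=\frac12u^2$ it is the integrable KP-II equation \cite{KP}. In this paper $u$ is real valued and
\[
f(u)=|u|^{p-1}u,\qquad p\geq2,\qquad d\in\{1,2\}.
\]
The case $p=3$ is called the modified KP-II equation. The sign is the focusing one, for which \eqref{eq:gkp} has $y$-independent solitons. Besides translations, the following maps send solutions to solutions.
\begin{enumerate}
\item \emph{Scaling:} $u\mapsto\lambda^{\frac2{p-1}}u(\lambda^3t,\lambda x,\lambda^2y)$ for $\lambda>0$.
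\item \emph{Galilean transforms:} $u\mapsto u(t,x-c\cdot y-|c|^2t,y+2ct)$ for $c\in\R^d$.
\item \emph{Time reversal:} $u\mapsto u(-t,-x,y)$.
\end{enumerate}
The mass $\int u^2$ and the energy
\[
\int\frac12u_x^2-\frac12|\partial_x^{-1}\nabla_yu|^2-\frac1{p+1}|u|^{p+1}\,dx\,dy
\]
are formally conserved. The quadratic part of the energy is indefinite. It therefore does not control the norm of the energy space $X$, which is given by
\[
\|u\|_X^2=\|u\|_{L^2}^2+\|u_x\|_{L^2}^2+\|\partial_x^{-1}\nabla_yu\|_{L^2}^2 .
\]

Equations of KP-II type have no localized solitary waves, as shown by A.~de~Bouard and J.-C.~Saut \cite{dBS}. One may thus expect that a localized solution, however large, disperses unless it becomes singular. We are concerned with this question.

For the KP-II equation itself, J.~Bourgain \cite{B} proved global well-posedness in $L^2$. M.~Hadac, S.~Herr and H.~Koch \cite{HHK} proved scattering for small data in the critical space $\dot H^{-\frac12,0}$. Recently X.~Chen \cite{C} obtained scattering for large localized data, making essential use of the inverse scattering transform.

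Without integrability, the scattering results known to us require small data. We refer to \cite{KL} for three dimensions, \cite{PS} for fifth order dispersion and \cite{HNS} for higher powers, and to \cite{S,IN,G} for the local theory. For large solutions of the KP-II equation there are two virial results. A.~de~Bouard and Y.~Martel \cite{dBM} excluded $L^2$-compact solutions which travel to the right, and \cite{MMPP} proves decay of the mass in certain regions. Neither addresses a coherent structure travelling to the left, along with the linear waves. For \eqref{eq:gkp} with cubic or higher powers, C.~Klein and J.-C.~Saut \cite{KS} point out the lack of results on the long time behavior.

Our first main result shows that growth of norms is the only obstruction to dispersion. Let $S=-\partial_x^3-\partial_x^{-1}\Delta_y$. Solutions are understood in the sense of Definition~\ref{def:sol}.

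\begin{theorem}\label{thm:main}
Let $d\in\{1,2\}$ and $p\geq2$. Let $u$ be a solution of \eqref{eq:gkp} on $[0,\infty)$ with
\begin{equation}\label{eq:bdd}
\sup_{t\geq0}\big(\|u(t)\|_X+\|u(t)\|_{L^\infty}\big)<\infty .
\end{equation}
\begin{enumerate}
\item\label{it:decay} With $c_0=\frac1{72(p+3)}$ there exists $C>0$ such that
\[
\frac1T\int_0^T\|u(t)\|_{L^4}\,dt\leq CT^{-c_0}\qquad(T\geq1).
\]
\item\label{it:scatter} Let $p>1+\frac4{d+1}$. If $d=2$, assume also that $\sup_{t\geq0}\|u_{xx}(t)\|_{L^2}<\infty$. Then there exists $u_+\in X$ such that
\[
\|u(t)-e^{tS}u_+\|_{L^2}\to0\qquad(t\to\infty).
\]
\end{enumerate}
\end{theorem}

Part~\ref{it:scatter} covers all $p>3$ in two space dimensions and all $p>\frac73$ in three. Part~\ref{it:decay} implies a Liouville theorem in which the motion of the solution is not restricted.

\begin{corollary}\label{cor:liouville}
Let $u$ be as in Theorem~\ref{thm:main}, with any $p\geq2$. Assume that for some functions $a:[0,\infty)\to\R$ and $b,c:[0,\infty)\to\R^d$ the set
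\[
\{u(t,x+a(t)+c(t)\cdot y,y+b(t))\mid t\geq0\}
\]
is precompact in $L^2$. Then $u=0$.
\end{corollary}

In the second main result no bound is assumed. Let $K=(1-\partial_x^2)^{-m/2}$ and consider
\begin{equation}\label{eq:reg}
\partial_x\big(\partial_tu+\partial_x^3u+\partial_xKf(Ku)\big)+\Delta_yu=0 .
\end{equation}
For $m=0$ this is \eqref{eq:gkp}. For $m>0$ it has the same linear part, Galilean invariance and long wave limit as \eqref{eq:gkp}. Its energy is
\[
E(u)=\int\frac12u_x^2-\frac12|\partial_x^{-1}\nabla_yu|^2-\frac1{p+1}|Ku|^{p+1}\,dx\,dy ,
\]
which is still indefinite.

\begin{theorem}\label{thm:reg}
Let $d=1$, let $p\geq5$ be an odd integer and let $m>\frac{p-1}4$. For every $u_0\in X$ there exists a unique solution $u\in C(\R;X)$ of \eqref{eq:reg} with $u(0)=u_0$. It is bounded in $X$, and there exist $u_\pm\in X$ such that
\[
\|u(t)-e^{tS}u_\pm\|_X\to0\qquad(t\to\pm\infty).
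\]
The maps $V_\pm:u_0\mapsto u_\pm$ are homeomorphisms of $X$ onto itself.
\end{theorem}

For instance, $K=(1-\partial_x^2)^{-1}$ is admissible for $p=5$ and $p=7$. To our knowledge these are the first scattering results for large solutions of non-integrable equations of KP-II type.

\begin{remark}\label{rem:limits}
The results stop short of a complete theory. Theorem~\ref{thm:main} is conditional: we do not decide whether solutions of \eqref{eq:gkp} can blow up or grow. Theorem~\ref{thm:reg} is unconditional but needs the smoothing. The proofs rely on the inequality $uf(u)\geq2\int_0^uf$, so they apply neither to $f(u)=\frac12u^2$ nor to the opposite sign. For $d=1$ and $p=3$ we obtain decay but not scattering.
\end{remark}

\begin{remark}\label{rem:exponent}
The number $1+\frac4{d+1}$ is the mass-critical power of the Schr\"odinger equation in $d+1$ dimensions, which formally governs wave packets of \eqref{eq:gkp}. The value of $c_0$ has not been optimized.
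\end{remark}

\begin{remark}\label{rem:method}
The transverse virial identity of S.~Turitsyn and G.~Falkovich \cite{TF}, see also \cite{S}, was introduced to prove blow-up for KP-I. For \eqref{eq:gkp} its terms are positive. We combine it with the interaction Morawetz method of \cite{CKSTT,CGT,PV}. The term which has a good sign for Schr\"odinger equations here involves $\partial_x^{-1}u$ and is not controlled by the norm of $X$. We treat it by removing low $x$-frequencies at a rate which depends on time.

The passage from averaged decay to scattering follows ideas from \cite{T,DM,ADM}, and the integral inequality used there goes back to \cite{St}. The substitute for a coercive energy is Proposition~\ref{prop:growth}. It is a simple relative of the long time Strichartz estimates of B.~Dodson \cite{D}.
\end{remark}

\subsection*{Organization of the paper}
Section~\ref{sect:disp} contains elementary facts on the energy space, the linear estimates and a scattering criterion. Section~\ref{sect:apriori} proves the two a priori estimates. The main results are derived from them in Section~\ref{sect:proof}.

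\subsection*{Notation}
The variables dual to $(x,y)$ are $(\xi,\eta)$, and $\partial_x^{-1}\nabla_y$ is the Fourier multiplier $\eta/\xi$. We write $\|\cdot\|_r$ for the norm of $L^r(\R^{1+d})$ and $L^q(I;L^r)$ for space-time norms. The bracket $\lb\cdot,\cdot\rb$ is the inner product of $L^2(\R_x)$, so its value is a function of $y$.

We fix a smooth even function $\chi$ which is nonincreasing on $[0,\infty)$, equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. For $N>0$ let $P_{\leq N}=\chi(D_x/N)$ and $P_{>N}=1-P_{\leq N}$. The operator $K$ is convolution in $x$ with a probability measure, so it does not increase any $L^r$ norm. Throughout,
\[
v=\partial_x^{-1}\nabla_yu,\qquad w=Ku,\qquad \cN(u)=Kf(Ku).
\]

\section{Function spaces and dispersive estimates}\label{sect:disp}
\noindent
We treat \eqref{eq:gkp} as the case $m=0$ of \eqref{eq:reg}.

\begin{definition}\label{def:sol}
A solution of \eqref{eq:reg} on an interval $I\ni0$ is a function $u\in L^\infty_{loc}(I;X)$ with $w\in L^\infty_{loc}(I;L^\infty)$ such that
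\begin{equation}\label{eq:duh}
u(t)=e^{tS}u_0-\int_0^te^{(t-s)S}\partial_x\cN(u(s))\,ds\qquad(t\in I).
\end{equation}
\end{definition}

For such $u$ we have $\partial_x\cN(u)\in L^\infty_{loc}(I;L^2)$, hence $u\in C(I;L^2)$. Moreover $w(t,\cdot,y)\in H^1(\R)$ for almost every $y$, so that
\begin{equation}\label{eq:cancel1}
\lb u,\partial_x\cN(u)\rb=\lb w,\partial_xf(w)\rb=0 .
\end{equation}
In particular $\|u(t)\|_2$ is constant.

\begin{prop}\label{prop:elem}
Let $u\in X$.
\begin{enumerate}
\item If $w\in L^\infty$, and $F\in C^2(\R)$ satisfies $F(0)=F'(0)=0$, then $\int F(w)\,dx$ belongs to $W^{1,1}(\R^d)$ and
\begin{equation}\label{eq:cancel2}
\nabla_y\int F(w)\,dx=-\lb Kv,\partial_xF'(w)\rb .
\end{equation}
In particular,
\begin{equation}\label{eq:L4L2}
\|w\|_{L^4_yL^2_x}\ls\|u\|_X .
\end{equation}
\item If $d=1$ and $m>1$, then
\begin{equation}\label{eq:Linfty}
\|w\|_\infty^2\ls\|u\|_2\|v\|_2 .
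\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For smooth functions, \eqref{eq:cancel2} follows from $\nabla_yw=\partial_xKv$ and an integration by parts in $x$. Mollifications of $w$ converge in $X$ and are bounded in $L^\infty$. By dominated convergence the functions $F''(w)w_x$ then converge in $L^2$, which gives \eqref{eq:cancel2} in general. The choice $F(w)=w^2$ and the embedding $W^{1,1}(\R^d)\subset L^2(\R^d)$ yield \eqref{eq:L4L2}.

For $\lambda>0$, the Cauchy-Schwarz inequality gives
\[
\|\widehat w\|_{L^1}^2\leq\big(\lambda^2\|u\|_2^2+\|v\|_2^2\big)\iint\frac{(1+\xi^2)^{-m}}{\lambda^2+\eta^2/\xi^2}\,d\eta\,d\xi
\ls\lambda\|u\|_2^2+\lambda^{-1}\|v\|_2^2 .
\]
Minimizing in $\lambda$ proves \eqref{eq:Linfty}.
\end{proof}

For a parameter $0<\nu\leq\frac14$ we define $q$, $\rho$ and $\ell$ by
\begin{equation}\label{eq:exp}
\frac1q=\frac{1-\nu}2,\qquad \frac12-\frac1\rho=\frac{1-\nu}{d+1},\qquad \ell=\frac{d-1}{d+1}(1-\nu).
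\end{equation}
Then $\frac1{q'}=\frac1q+\nu$. For $d=1$ we have $\rho=\frac2\nu$ and $\ell=0$, and for $d=2$ we have $\rho=\frac6{1+2\nu}$. Implicit constants may depend on $\nu$. The next estimates are known \cite{S,BS}, and we recall the argument.

\begin{prop}\label{prop:disp}
For every interval $I$ and every $t_0\in\overline I$,
\begin{align}
\|e^{tS}\varphi\|_\rho&\ls|t|^{\nu-1}\||D_x|^\ell\varphi\|_{\rho'},\label{eq:disp}\\
\|e^{tS}\varphi\|_{L^q(\R;L^\rho)}&\ls\||D_x|^{\ell/2}\varphi\|_2,\label{eq:str}\\
\Big\|\int_Ie^{-sS}G(s)\,ds\Big\|_2&\ls\||D_x|^{\ell/2}G\|_{L^{q'}(I;L^{\rho'})},\label{eq:dual}\\
\Big\|\int_{t_0}^te^{(t-s)S}G(s)\,ds\Big\|_{L^q(I;L^\rho)}&\ls\||D_x|^{\ell}G\|_{L^{q'}(I;L^{\rho'})}.\label{eq:ret}
\end{align}
\end{prop}

\begin{proof}
Localize the kernel of $e^{tS}$ smoothly to $|\xi|\sim N$. The integral in $\eta$ is a constant, depending on the sign of $t\xi$, times $|\xi/t|^{d/2}e^{i\xi|y|^2/4t}$. The remaining phase in $\xi$ has second derivative $6t\xi$. By van der Corput's lemma the kernel is $O(N^{\frac{d-1}2}|t|^{-\frac{d+1}2})$.

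Interpolation with the $L^2$ bound and Littlewood-Paley theory in $x$ give \eqref{eq:disp}. The Hardy-Littlewood-Sobolev inequality then gives \eqref{eq:ret}, and the $TT^*$ argument gives \eqref{eq:str} and \eqref{eq:dual}.
\end{proof}

The kernel $|t|^{\nu-1}$ in \eqref{eq:disp} is not integrable at infinity. The following criterion shows that averaged decay at any power rate makes up for this.

\begin{prop}\label{prop:crit}
Let $\gamma>1$, $0<c<1$ and $0<\nu<\frac{c(\gamma-1)}{2\gamma}$, and let $q=\frac2{1-\nu}$. Let $\phi,g\geq0$ be measurable and locally bounded on $[0,\infty)$, and let $\phi_0\in L^q(0,\infty)\cap L^\infty(0,\infty)$. Assume that
\begin{equation}\label{eq:crit}
\phi(t)\leq\phi_0(t)+C\int_0^t(t-s)^{\nu-1}g(s)\,ds,\qquad g\leq C\phi^\gamma,\qquad\int_0^Tg\leq CT^{1-c}
\end{equation}
for $t\geq0$ and $T\geq1$. Then $\phi\in L^{(\gamma-1)/\nu}(0,\infty)$ and $g\in L^{q'}(0,\infty)$.
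\end{prop}

\begin{proof}
Let $Q=\frac{\gamma-1}\nu$. Then $\frac\gamma Q=\frac1Q+\nu<\frac c2$, and in particular $Q>q$.

Let $T$ be large. By the weak type $(1,1)$ maximal inequality for $g1_{[0,T]}$, there exists $t_1\in[\frac T2,T]$ such that
\[
\int_{t_1-\sigma}^{t_1}g\ls\sigma T^{-c}\qquad(0<\sigma\leq t_1).
\]
The function $\sigma\mapsto(\tau+\sigma)^{\nu-1}$ is decreasing. Hence, for $t=t_1+\tau$ with $\tau>0$,
\[
\int_0^{t_1}(t-s)^{\nu-1}g(s)\,ds\ls T^{-c}\int_0^T(\tau+\sigma)^{\nu-1}d\sigma\ls T^{1-c}(T+\tau)^{\nu-1}.
\]
The right hand side belongs to $L^q(0,\infty)$. Its $L^Q$ norm is $O(T^{\nu+\frac1Q-c})=O(T^{-c/2})$. Thus, given $\eps>0$, we can choose $T$ so large that
\begin{equation}\label{eq:restart}
\phi(t)\leq\phi_1(t)+C\int_{t_1}^t(t-s)^{\nu-1}g(s)\,ds\qquad(t>t_1),
\end{equation}
where $\phi_1\in L^q(t_1,\infty)$ and $\|\phi_1\|_{L^Q(t_1,\infty)}\leq\eps$.

Let $Z(t)=\|\phi\|_{L^Q(t_1,t)}$. The Hardy-Littlewood-Sobolev inequality from $L^{Q/\gamma}$ to $L^Q$ gives $Z\leq\eps+C'Z^\gamma$, with $C'$ independent of $T$. The function $Z$ is continuous and $Z(t_1)=0$. Hence $Z\leq2\eps$ on $[t_1,\infty)$ if $\eps$ is small.

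Finally, H\"older's inequality and \eqref{eq:restart} imply
\[
\|g\|_{L^{q'}(t_1,t)}\ls\eps^{\gamma-1}\|\phi\|_{L^q(t_1,t)}\ls\eps^{\gamma-1}\big(\|\phi_1\|_{L^q}+\|g\|_{L^{q'}(t_1,t)}\big).
\]
For small $\eps$ we absorb the last term and let $t\to\infty$.
\end{proof}

\section{A priori estimates}\label{sect:apriori}
\subsection{The interaction estimate}
In this subsection $d\in\{1,2\}$, $p\geq2$ and $m\geq0$. Implicit constants depend only on $p$.

\begin{prop}\label{prop:mor}
Let $u$ be a solution of \eqref{eq:reg} on $[0,T]$ with $T\geq1$, and let
\[
\cA=1+\sup_{0\leq t\leq T}\big(\|u(t)\|_X+\|w(t)\|_\infty\big).
\]
Then, with $c_0=\frac1{72(p+3)}$,
\begin{equation}\label{eq:mor}
\frac1T\int_0^T\|w(t)\|_4\,dt\ls\cA\,T^{-c_0}.
\end{equation}
\end{prop}

\begin{proof}
Since $\|w\|_4\leq\cA$, we may assume $T\geq4$. We set
\[
R=T^{7/9},\qquad\delta=T^{-2/3},\qquad N=T^{1/90},
\]
and note that $2\delta\leq N^{-1}$.

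\smallskip\noindent
\emph{Step 1: Local conservation laws.} Let $J=\chi(\eps D_x)\prod_k\chi(\eps D_{y_k})$ and let $P=P_{>\delta}^{1/2}$. Define
\[
U=PJu,\qquad\Phi=\partial_x^{-1}U,\qquad V=\nabla_y\Phi=PJv,\qquad G=PJ\cN(u).
\]
The symbol of $PJ$ has compact support in $\{|\xi|\geq\delta\}$. Hence $U$ and $\Phi$ are Lipschitz in time with values in every Sobolev space, and
\[
\partial_tU=-\partial_x^3U-\dv_yV-\partial_xG,\qquad\partial_xV=\nabla_yU .
\]
We introduce the following functions of $(t,y)$:
\[
\mu=\lb U,U\rb,\qquad j_k=\lb U,V_k\rb,\qquad b_{kl}=\lb V_k,V_l\rb,\qquad n=\lb\Phi,\Phi\rb .
\]
Below, $\partial_k$ means $\partial_{y_k}$. We claim that
\begin{align}
\partial_t\mu&=-2\dv_yj-2\lb U,G_x\rb,\label{eq:mass}\\
\partial_tj_k&=-2\sum_l\partial_lb_{kl}+\frac12\partial_k\Delta_yn-\partial_k\lb U,G\rb-2\lb V_k,G_x\rb.\label{eq:mom}
\end{align}
In both identities the terms with $\partial_x^3$ cancel by skew-adjointness. For \eqref{eq:mass}, note that $\lb\partial_kU,V_k\rb=\lb\partial_xV_k,V_k\rb=0$, so $\lb U,\dv_yV\rb=\dv_yj$.

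For \eqref{eq:mom} we use $\partial_tV_k=-\partial_x^3V_k-\partial_x^{-1}\partial_k\Delta_y\Phi-\partial_kG$. The linear terms contribute
\begin{align*}
\lb\Phi,\partial_k\Delta_y\Phi\rb-\lb\Delta_y\Phi,\partial_k\Phi\rb
&=\sum_l\partial_l\big(\lb\Phi,\partial_k\partial_l\Phi\rb-b_{kl}\big)\\
&=\sum_l\partial_l\big(\tfrac12\partial_k\partial_ln-2b_{kl}\big).
\end{align*}
The terms with $G$ contribute
\[
-\lb G_x,V_k\rb-\lb U,\partial_kG\rb=-\partial_k\lb U,G\rb-2\lb V_k,G_x\rb .
\]

\smallskip\noindent
\emph{Step 2: The interaction functional.} Let $h(y)=(R^2+|y|^2)^{1/2}$. This function is even and convex, and
\[
|\nabla h|\leq1,\qquad0\leq\Delta h\ls R^{-1},\qquad|\Delta^2h|\ls R^{-3}.
\]
Moreover $\Delta h\gs R^{-1}$ on $\{|y|\leq2\}$. In the double integrals below, $h$ is evaluated at $y-y'$, primed functions at $y'$ and the others at $y$. Let
\[
\mathcal I(t)=\iint\nabla h\cdot j\,\mu'\,dy\,dy',
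\]
so that $|\mathcal I(t)|\ls\cA^4$. By \eqref{eq:mass}, \eqref{eq:mom} and integration by parts,
\begin{equation}\label{eq:Idot}
\frac{d\mathcal I}{dt}=\iint\sum_{k,l}\partial_k\partial_lh\,\big(b_{kl}\mu'+b_{kl}'\mu-2j_kj_l'\big)-\frac12\iint\Delta^2h\,n\mu'+\mathcal R ,
\end{equation}
where we have symmetrized the first integral and
\[
\mathcal R=\iint\Delta h\,\lb U,G\rb\mu'-2\iint\nabla h\cdot\big(\lb V,G_x\rb\mu'+j\lb U,G_x\rb'\big).
\]
The first integrand in \eqref{eq:Idot} is nonnegative. To see this, diagonalize the Hessian of $h$ at $y-y'$ and use $j_k^2\leq\mu b_{kk}$ in these coordinates. The second integral is $O(R^{-3}\delta^{-2}\cA^4)$, because $\|n\|_{L^1_y}\leq\delta^{-2}\|u\|_2^2$. Therefore
\begin{equation}\label{eq:Rbound}
\int_0^T\mathcal R\,dt\ls\cA^4\big(1+TR^{-3}\delta^{-2}\big).
\end{equation}
The functions $u$, $v$, $\cN(u)$ and $\partial_x\cN(u)$ belong to $L^\infty([0,T];L^2)$. By dominated convergence, \eqref{eq:Rbound} remains true in the limit $\eps\to0$. From now on $J$ is the identity.

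\smallskip\noindent
\emph{Step 3: The nonlinear terms.} Write $\cN=\cN(u)$ and $e(t,y)=\int|w|^{p+1}dx$. We use $P^2=1-P_{\leq\delta}$, then \eqref{eq:cancel1}, and \eqref{eq:cancel2} with $F(w)=\frac{|w|^{p+1}}{p+1}$. This gives
\begin{align*}
\lb U,G\rb&=e-\lb u,P_{\leq\delta}\cN\rb,\\
\lb U,G_x\rb&=-\lb u,P_{\leq\delta}\cN_x\rb,\\
\lb V,G_x\rb&=-\tfrac1{p+1}\nabla_ye-\lb v,P_{\leq\delta}\cN_x\rb .
\end{align*}
By \eqref{eq:L4L2} we have $\|f(w)\|_{L^2_yL^1_x}\leq\|w\|_\infty^{p-2}\|w\|_{L^4_yL^2_x}^2\ls\cA^p$. Bernstein's inequality in $x$ then gives
\[
\|P_{\leq\delta}\cN\|_2\ls\delta^{1/2}\cA^p,\qquad\|P_{\leq\delta}\cN_x\|_2\ls\delta^{3/2}\cA^p .
\]
We insert these facts into $\mathcal R$ and integrate the term with $\nabla_ye$ by parts. The result is
\[
\mathcal R=\frac{p-1}{p+1}\iint\Delta h\,e\mu'+O\big(\cA^{p+3}(R^{-1}\delta^{1/2}+\delta^{3/2})\big).
\]
Let $\Gamma(t)=\iint_{|y-y'|\leq2}e\mu'\,dy\,dy'$. By \eqref{eq:Rbound} and the choice of $R$ and $\delta$,
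\begin{equation}\label{eq:Gamma}
\frac1T\int_0^T\Gamma\,dt\ls\cA^{p+3}\Big(\frac RT+\frac1{R^2\delta^2}+\delta^{1/2}+R\delta^{3/2}\Big)\ls\cA^{p+3}T^{-2/9}.
\end{equation}

\smallskip\noindent
\emph{Step 4: Coercivity.} Let $\Pi=P_{\leq N}-P_{\leq1/N}$. Its symbol takes values in $[0,1]$ and vanishes for $|\xi|\leq2\delta$. Hence $\|\Pi w\|_{L^2_x}^2\leq\mu$, and Bernstein's inequality gives
\[
\|\Pi w\|_{L^\infty_x}^2\ls N\mu,\qquad\|\Pi w\|_{L^\infty_x}^{p+1}\ls Ne .
\]
Let $\Theta$ be convolution in $y$ with $N^{2d}\theta(N^2y)$, where $\theta$ is a smooth probability density supported in the unit ball. Put $z=\Theta\Pi w$. By Jensen's inequality,
\[
|z(x,y_0)|^2\ls N^{2d+1}\int_{|y-y_0|\leq1}\mu\,dy,\qquad|z(x,y_0)|^{p+1}\ls N^{2d+1}\int_{|y-y_0|\leq1}e\,dy .
\]
Multiplying these bounds yields $\|z\|_\infty^{p+3}\ls N^{10}\Gamma$.

Next, write
\[
w-z=P_{>N}w+(1-\Theta)\Pi w+P_{\leq1/N}w .
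\]
We have $\|\nabla_y\Pi w\|_2\ls N\|v\|_2$. So the first two terms are $O(N^{-1}\cA)$ in $L^2$, and they are $O(\cA)$ in $L^\infty$. The third term is $O(N^{-1/4}\cA)$ in $L^4$, by Bernstein's inequality and \eqref{eq:L4L2}. Using also $\|z\|_4^2\leq\|z\|_2\|z\|_\infty$, we arrive at
\[
\|w\|_4\ls\cA N^{-1/4}+\cA^{1/2}\big(N^{10}\Gamma\big)^{\frac1{2(p+3)}} .
\]
By H\"older's inequality and \eqref{eq:Gamma}, the time average of the right hand side is $O\big(\cA T^{-\frac1{360}}+\cA T^{-\frac1{18(p+3)}}\big)$. This proves \eqref{eq:mor}.
\end{proof}

\subsection{Growth of the energy norm}
In this subsection $d=1$, $p\geq5$ is odd and $m>\frac{p-1}4$. In particular $m>1$.

Let $\cG(u)=\partial_x\cN(u)$ and $\bD u=(u,u_x,v)$, so that $\|u\|_X=\|\bD u\|_2$. Since $w_y=\partial_xKv$, we have
\begin{equation}\label{eq:DG}
\bD\cG(u)=\Big(\partial_xK(w^{p-1}Ku),\ p\,\partial_xK(w^{p-1}Ku_x),\ p\,K(w^{p-1}\partial_xKv)\Big).
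\end{equation}
The operators $K$ and $\partial_xK$ are bounded on $L^r$ for $1<r<\infty$.

\begin{prop}\label{prop:lwp}
Equation \eqref{eq:reg} is locally well-posed in $X$, and a solution extends as long as its norm in $X$ stays bounded. The energy $E$ is conserved. In particular,
\begin{equation}\label{eq:BA}
\|v(t)\|_2^2\leq\|u_x(t)\|_2^2-2E(u_0).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:Linfty} and \eqref{eq:DG}, $\cG$ is a continuous polynomial map from $X$ to $X$. The group $e^{tS}$ is unitary on $X$. The first assertion now follows from the contraction principle.

Let $\mathcal L$ be the multiplier $\xi^2-\eta^2/\xi^2$. Then $S=\partial_x\mathcal L$, and $\mathcal L:X\to X^*$ is bounded. Let $u_n=J_nu$, where $J_n$ restricts the frequency to $\{\frac1n\leq|\xi|\leq n,\ |\eta|\leq n\}$. Then $\partial_tu_n=\partial_x\mathcal Lu_n-J_n\cG(u)$, and therefore
\[
\frac d{dt}E(u_n)=\int\mathcal Lu_n\,\big(\cG(u_n)-J_n\cG(u)\big)+\int\cN(u_n)\,J_n\cG(u).
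\]
As $n\to\infty$, the right hand side converges boundedly to $\int\cN(u)\,\partial_x\cN(u)=0$. Hence $E$ is conserved, and \eqref{eq:BA} follows.
\end{proof}

By \eqref{eq:BA}, the norm in $X$ can grow only if mass moves to large $|\xi|$. The next proposition shows that this transfer is very slow. We use the exponents \eqref{eq:exp} and the space
\[
\cW(I)=L^{\frac{p-1}\nu}\big(I;L^{\frac{p-1}{1-\nu}}\big).
\]
H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|w_1\cdots w_{p-1}z\|_{L^{q'}(I;L^{\rho'})}\leq\|z\|_{L^q(I;L^\rho)}\prod_{k=1}^{p-1}\|w_k\|_{\cW(I)} .
\end{equation}
For small $\nu$, the norm of $\cW(I)$ depends only weakly on the length of $I$.

\begin{prop}\label{prop:growth}
For every $u_0\in X$ the solution is global, and for every $\eps>0$
\[
\|u(t)\|_X\leq C(\eps,p,m,\|u_0\|_X)\,(1+|t|)^\eps .
\]
\end{prop}

\begin{proof}
By time reversal it suffices to consider $t\geq0$. Let $u$ exist on $[0,T]$ and fix a small $\nu>0$. Constants may depend on $\nu$, $p$, $m$ and $\|u_0\|_X$, but not on $T$. Set
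\[
\Lambda=1+\sup_{[0,T]}\|u\|_X,\qquad H=2^{1/\nu}(1+T)\Lambda,\qquad W=\|w\|_{\cW([0,T])}^{p-1}.
\]
Conservation of mass and \eqref{eq:Linfty} give $\|w\|_\infty\ls\Lambda^{1/2}$. Hence
\begin{equation}\label{eq:W}
W\leq T^\nu\|u_0\|_2^{2(1-\nu)}\sup_{[0,T]}\|w\|_\infty^{p-3+2\nu}\ls\Lambda^{\frac{p-3}2}H^\nu .
\end{equation}

Let $L=2p$ and $\kappa=2m-1$, and define
\[
a(N)=N^{1+m}\|P_{>N}w\|_{L^q([0,T];L^\rho)} .
\]
The function $(P_{\leq N/L}w)^p$ has $x$-frequencies at most $N$, so $P_{>N}$ annihilates it. We subtract it from $w^p$ and apply \eqref{eq:holder}. This gives
\[
\|P_{>N}(w^p)\|_{L^{q'}([0,T];L^{\rho'})}\ls W\|P_{>N/L}w\|_{L^q([0,T];L^\rho)}\ls WN^{-1-m}a(N/L).
\]
Let $N\geq1$. On the range of $P_{>N}$ in $L^{\rho'}$, the operators $\partial_xK$ and $\partial_xK^2$ have norms $O(N^{1-m})$ and $O(N^{1-2m})$, by Mikhlin's theorem. Put $\tilde u=u-e^{tS}u_0$. Applying Proposition~\ref{prop:disp} to \eqref{eq:duh}, we find a constant $C_1$ such that
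\begin{align}
a(N)&\leq C_1+C_1N^{-\kappa}Wa(N/L),\label{eq:rec}\\
N\|P_{>N}\tilde u(t)\|_2&\leq C_1N^{-\kappa}Wa(N/L)\qquad(0\leq t\leq T).\label{eq:tail}
\end{align}

Define $N_0\geq1$ by $N_0^\kappa=1+C_1WH^\nu$, and let $N_i=L^iN_0$. By \eqref{eq:W},
\begin{equation}\label{eq:N0}
N_0^\kappa\ls\Lambda^{\frac{p-3}2}H^{2\nu}\leq H^p .
\end{equation}
Since $\|w\|_{L^q([0,T];L^\rho)}\ls H$, we have $a(N_0)\ls H^k$ with $k=1+p(1+m)/\kappa$. By \eqref{eq:rec},
\[
a(N_i)\leq C_1+H^{-\nu}a(N_{i-1})\qquad(i\geq1),
\]
and $H^{-\nu}\leq\frac12$. Iteration gives $a(N_i)\leq2C_1+H^{-i\nu}a(N_0)$. Therefore $a(N_i)\ls1$ for all $i\geq i_0:=\lceil k/\nu\rceil$. Note that $i_0$ does not depend on $T$.

Now \eqref{eq:tail} yields $N_i\|P_{>N_i}\tilde u(t)\|_2\ls L^{-i\kappa}$ for $i>i_0$. Consequently,
\[
\|\partial_x\tilde u(t)\|_2\ls N_{i_0+1}\|\tilde u(t)\|_2+\sum_{i>i_0}N_i\|P_{>N_i}\tilde u(t)\|_2\ls N_0 .
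\]
Together with \eqref{eq:BA} and \eqref{eq:N0}, this shows
\[
\Lambda\ls N_0\ls\Lambda^{\frac{p-3}{2\kappa}+\frac{2\nu}\kappa}(1+T)^{\frac{2\nu}\kappa}.
\]
The hypothesis $m>\frac{p-1}4$ says precisely that $\frac{p-3}{2\kappa}<1$. For $\nu$ sufficiently small we conclude that $\Lambda\ls(1+T)^\eps$. Global existence follows from Proposition~\ref{prop:lwp}.
\end{proof}

\section{Proof of the main results}\label{sect:proof}
\noindent
For both theorems we verify the hypotheses of Proposition~\ref{prop:crit} for $\phi(t)=\|w(t)\|_\rho$. We repeatedly use the following consequence of H\"older's inequality and conservation of mass:
\begin{equation}\label{eq:interp}
\Big(\int|w|^r\Big)^{\frac12-\frac1\rho}\ls\phi^{\frac r2-1}\qquad(2\leq r\leq\rho).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $m=0$ and $w=u$. Part~\ref{it:decay} is Proposition~\ref{prop:mor}.

For Part~\ref{it:scatter}, constants may depend on the assumed bounds. Since $(d+1)(p-1)>4$, we can fix $r_0$ with
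\[
4<r_0<\min\{(d+1)(p-1),6\}.
\]
Let $\gamma=\frac{r_0}2-1>1$. Choose $\nu\leq\frac14$ so small that $\rho\geq r_0$ and $\nu<\frac{c_0(\gamma-1)}{2\gamma}$. Define
\[
g(t)=\sum_{k=1}^d\|\partial_x^kf(u(t))\|_{\rho'},\qquad r=\frac{(d+1)(p-1)}{1-\nu}.
\]
Then $r>r_0$ and $\frac1{\rho'}=\frac12+\frac{p-1}r$.

H\"older's inequality gives $\|f'(u)\partial_x^ku\|_{\rho'}\ls\|u\|_r^{p-1}$ for $1\leq k\leq d$. If $d=2$, there is the additional term $f''(u)u_x^2$. Let $\frac2s=\frac1r+\frac12$. The Gagliardo-Nirenberg inequality in $x$ and H\"older's inequality in $y$ give $\|u_x\|_s^2\ls\|u\|_r\|u_{xx}\|_2$. Hence this term obeys the same bound. In both cases,
\[
g\ls\|u\|_r^{p-1}=\Big(\int|u|^r\Big)^{\frac12-\frac1\rho}.
\]
As $u$ is bounded, we may lower the exponent $r$ in the last integral to $r_0$ or to $4$. By \eqref{eq:interp} and $\frac{4(1-\nu)}{d+1}\geq1$, we obtain
\[
g\ls\phi^\gamma,\qquad g\ls\|u\|_4 .
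\]
In particular $\int_0^Tg\ls T^{1-c_0}$ by Part~\ref{it:decay}.

Since $0\leq\ell\leq d-1$, the norms $\||D_x|^\ell\partial_xf(u)\|_{\rho'}$ and $\||D_x|^{\ell/2}\partial_xf(u)\|_{\rho'}$ are $O(g)$. The function $\phi$ is bounded. By \eqref{eq:duh} and \eqref{eq:disp}, the first inequality in \eqref{eq:crit} therefore holds with
\[
\phi_0(t)=\min\big\{\|e^{tS}u_0\|_\rho,\ \sup\phi\big\}.
\]
This function belongs to $L^q\cap L^\infty$ by \eqref{eq:str}.

Proposition~\ref{prop:crit} gives $g\in L^{q'}(0,\infty)$. By \eqref{eq:dual}, $e^{-tS}u(t)$ converges in $L^2$ as $t\to\infty$. It is bounded in $X$, so its limit $u_+$ belongs to $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:liouville}]
By Theorem~\ref{thm:main} there is a sequence of times $t_n$ with $\|u(t_n)\|_4\to0$. The change of variables in the statement preserves all $L^r$ norms. Along a subsequence the transformed functions converge in $L^2$, and the limit must vanish. Conservation of mass gives $u=0$.
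\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Existence and uniqueness are contained in Propositions~\ref{prop:lwp} and~\ref{prop:growth}. By time reversal it suffices to consider $t\to+\infty$.

\smallskip\noindent
\emph{Step 1: A global space-time bound.} Fix $0<\nu<\frac{c_0}6$. Then $\rho=\frac2\nu$ exceeds both $p\rho'$ and $\frac{p-1}{1-\nu}$. Let
\[
g(t)=\|w(t)^p\|_{\rho'},\qquad\gamma=\frac{p-2+\nu}{1-\nu}>3,\qquad\phi_0(t)=\|e^{tS}Ku_0\|_\rho .
\]
By \eqref{eq:str} and \eqref{eq:Linfty}, $\phi_0\in L^q\cap L^\infty$. The operator $\partial_xK^2$ is bounded on $L^{\rho'}$, so \eqref{eq:duh} and \eqref{eq:disp} give the first inequality in \eqref{eq:crit}.

From \eqref{eq:interp} with $r=p\rho'$ and with $r=\frac{p-1}{1-\nu}$ we obtain
\begin{equation}\label{eq:gphi}
g\ls\phi^\gamma,\qquad\|w\|_{\frac{p-1}{1-\nu}}^{p-1}\ls\phi^{\gamma-1}.
\end{equation}
The constants here depend on the solution only through its mass.

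Let $\cA$ be as in Proposition~\ref{prop:mor}. Since $p\rho'\geq4$, we have $g\ls\cA^{p-1}\|w\|_4$ on $[0,T]$. Proposition~\ref{prop:growth} and \eqref{eq:Linfty} give $\cA\ls T^{c_0/(2p)}$ for $T\geq1$. Hence Proposition~\ref{prop:mor} yields
\[
\int_0^Tg\ls\cA^pT^{1-c_0}\ls T^{1-c_0/2}.
\]
Thus Proposition~\ref{prop:crit} applies with $c=\frac{c_0}2$. By \eqref{eq:gphi}, its conclusion implies $w\in\cW([0,\infty))$.

\smallskip\noindent
\emph{Step 2: Scattering.} Let $Y(I)$ be the space of all $u\in C(I;X)$ for which
\[
\|u\|_{Y(I)}=\|\bD u\|_{L^\infty(I;L^2)}+\|\bD u\|_{L^q(I;L^\rho)}
\]
is finite. The solution belongs to $Y(I)$ for compact $I$, by \eqref{eq:str} and $\cG(u)\in C(\R;X)$. By \eqref{eq:DG} and \eqref{eq:holder},
\begin{equation}\label{eq:nl}
\|\bD\cG(u)\|_{L^{q'}(I;L^{\rho'})}\ls\|w\|_{\cW(I)}^{p-1}\|\bD u\|_{L^q(I;L^\rho)} .
\end{equation}
Choose $t_1$ so large that $\|w\|_{\cW([t_1,\infty))}$ is small. Proposition~\ref{prop:disp} and \eqref{eq:nl} then give
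\[
\|u\|_{Y([t_1,t])}\ls\|u(t_1)\|_X\qquad\text{for all }t>t_1 .
\]
Therefore $u\in Y([0,\infty))$ and $\bD\cG(u)\in L^{q'}([0,\infty);L^{\rho'})$. By \eqref{eq:dual}, $e^{-tS}u(t)$ converges in $X$.

\smallskip\noindent
\emph{Step 3: The wave operator.} Let $\vartheta=\frac{q\nu}{p-1}$. Interpolate between $L^q(I;L^\rho)$ and $L^\infty(I;L^2\cap L^\infty)$ and use \eqref{eq:Linfty}. This gives
\begin{equation}\label{eq:WY}
\|Ku\|_{\cW(I)}\ls\|\bD u\|_{L^\infty(I;L^2)}^{1-\vartheta}\|\bD u\|_{L^q(I;L^\rho)}^\vartheta .
\end{equation}
Given $u_+\in X$, let $I=[T,\infty)$ and
\[
\mathcal B=\big\{u\in Y(I)\ \big|\ \|\bD u\|_{L^\infty(I;L^2)}\leq\|u_+\|_X+1,\ \|\bD u\|_{L^q(I;L^\rho)}\leq\eps\big\}.
\]
By \eqref{eq:DG}, \eqref{eq:holder} and \eqref{eq:WY}, any $u_1,u_2\in\mathcal B$ satisfy
\[
\|\bD(\cG(u_1)-\cG(u_2))\|_{L^{q'}(I;L^{\rho'})}\leq C(\|u_+\|_X)\,\eps^\vartheta\|u_1-u_2\|_{Y(I)} .
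\]
By \eqref{eq:nl} and \eqref{eq:WY}, also $\|\bD\cG(u_1)\|_{L^{q'}(I;L^{\rho'})}\leq C(\|u_+\|_X)\,\eps^{1+\vartheta}$.

Choose $\eps$ small, and then $T$ so large that $\|\bD e^{tS}u_+\|_{L^q(I;L^\rho)}\leq\frac\eps4$. Then
\[
u\mapsto e^{tS}u_++\int_t^\infty e^{(t-s)S}\cG(u(s))\,ds
\]
is a contraction of $\mathcal B$. Its fixed point solves \eqref{eq:reg} on $I$, and it extends to $\R$ by Proposition~\ref{prop:growth}. So $V_+$ is onto.

By Step~2, any solution with scattering state $u_+$ lies in $\mathcal B$ for large $T$, and it is a fixed point of the same map. So $V_+$ is one-to-one.

The fixed point depends continuously on $u_+$, and the flow is continuous on compact time intervals. Hence $V_+^{-1}$ is continuous. Finally, consider the initial value problem at a large time $T$. The same contraction shows that its solution in $Y(I)$ depends continuously on $u(T)$. By \eqref{eq:dual}, so does $u_+$. Hence $V_+$ is continuous.
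\end{proof}

\end{document}
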